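# Algebraic decoherence of interacting bosons: from two to many wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ repulsive bosons with local dephasing on an arbitrary finite connected graph of wells. We prove that, as $N\to\infty$, the exact density matrix converges in trace norm to the fundamental solution of a singular diffusion equation. The interaction need not be strong, and no product ansatz is used. For $N^\delta\le\gamma t\ll N^2$, with any $\delta>0$, the coherence is asymptotic to $\alpha_G\bar n/\sqrt{\gamma t}$, where $\bar n$ is the filling and $\alpha_G$ depends only on the graph. We also obtain the crossover to exponential decay and the leading asymptotics of the Liouvillian gap.

## I. Introduction

Noise that measures the positions of atoms in an optical lattice erases their phase coherence. For independent atoms the loss is exponential. Repulsive interactions make it much slower, and this effect has become a standard example in the theory of open many-body systems [1].

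Our understanding of it rests on three groups of results. (i) Poletti, Bernier, Georges and Kollath [2,3] studied a double well. A formal adiabatic elimination at strong interaction, followed by a continuum approximation, gave them a singular diffusion equation, a coherence proportional to $t^{-1/2}$ and a final relaxation rate of order $N^{-2}$. (ii) Poletti, Barmettler, Georges and Kollath [4] wrote the corresponding rate equations for a lattice and solved them within a product ansatz. (iii) Experiments on lattice gases have observed the algebraic decay [5,6], with an exponent $0.54(6)$ in Ref. [6].

These derivations are not controlled. They expand in the hopping, although at large filling its matrix elements exceed the energy denominators throughout the algebraic regime. With three or more wells, processes of every order can also be resonant, and the product ansatz discards the correlations between wells.

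In this work we start from the full master equation and derive its scaling limit on every finite connected graph, for all fixed positive values of the hopping, interaction and noise. The limit determines the coherence pointwise in time, including its amplitude. For two wells it proves the formula of Refs. [2,3] without their strong-coupling assumption.

Several of our tools have earlier origins. Symmetries of Lindbladians like the one in Section IV A are discussed in Ref. [7]. Resonant normal forms, combined with functions that are constant along resonant directions, were used for isolated chains in Ref. [8]. The purity and entropy estimates follow Nash [9] and the theory of hypocoercivity [10]. The use of $L^1$ contraction to erase the initial condition is familiar from nonlinear diffusion [11].

Section II defines the model and states the result. Section III evaluates it for two wells. Section IV proves it for any number of wells, and Section V concludes.

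## II. The model

Let $G$ be a connected graph with $L\ge2$ sites and $B$ bonds. Put $d=L-1$, $\bar n=N/L$ and $\hbar=1$. Up to a constant, the Bose–Hubbard Hamiltonian for $N$ atoms is

$$H=-JK+V,\qquad K=\sum_{\langle ij\rangle}(b_i^\dagger b_j+b_j^\dagger b_i),\qquad V=\frac U2\sum_j(n_j-\bar n)^2 .$$

The state obeys

$$\dot\rho=\mathcal L\rho=-i[H,\rho]-\gamma\Lambda\rho,\qquad \Lambda\rho=\frac12\sum_j[n_j,[n_j,\rho]] .$$

The graph and the parameters $J,U,\gamma>0$ are fixed as $N\to\infty$. The coherence is $C(t)=\operatorname{tr}K\rho(t)$. Since $\Lambda K=K$ and $\Lambda V=0$,

$$\frac{d}{dt}\operatorname{tr}H\rho=\gamma J\,C. \tag{1}$$

**Scales.** To a length $\ell$ in Fock space we attach

$$x=\frac{n-\bar n}{\ell},\qquad \epsilon=\frac{J\bar n}{U\ell^2},\qquad T=\frac1{2\gamma\epsilon^2}.$$

A sequence of lengths is *admissible* if $\ell\le\bar n$ and $\gamma T\ge N^\delta$ for some $\delta>0$. For $\ell=\bar n$ the time $T$ equals $t_*=U^2\bar n^2/(2\gamma J^2)$.

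A sequence of states has *width at most* $\ell$ if every moment of $|x|$ is bounded uniformly in $N$. The uniform condensate and the most even Fock states have width at most $\sqrt N$. So does the ground state $\Psi$. Its energy is bounded above, $K$ has operator norm $O(N)$, and one hop changes $V$ by $O(N)$. The eigenvalue equation therefore gives $\|1_{V\ge(m+1)cN}\Psi\|\le\frac12\|1_{V\ge mcN}\Psi\|$ for a large constant $c$.

The variable $x$ lies in $\mathbb X=\{x:\sum_jx_j=0\}$. We normalize volume so that the integer lattice in $\mathbb X$ has cells of volume one. For an operator $A$ and an integer vector $k\in\mathbb X$, let $a_k$ be the step function equal to $\ell^d\langle n+k|A|n\rangle$ on the cell of $x$. We call $a_0$ the diagonal of $A$. We write $\rho\Rightarrow p$ if the diagonal of $\rho$ tends to $p$ in $L^1$ and the off-diagonal part $\rho^\perp$ tends to zero in trace norm.

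**The limiting diffusion.** Let $\kappa=\lim\ell/\bar n$, which will be $0$ or $1$. Put $w_j=1+\kappa x_j$ and $\Omega=\{x\in\mathbb X:\text{all }w_j>0\}$. Each bond defines a vector $e$ with $e\cdot x=x_i-x_j$. With $\partial_k=k\cdot\nabla$, set

$$D_ef=\frac{\sqrt{w_iw_j}}{x_i-x_j}\,\partial_ef,\qquad \mathcal E_\kappa(f)=\sum_e\int_\Omega|D_ef|^2 .$$

The domain consists of all $f\in L^2(\Omega)$ whose distributional derivatives $\partial_ef$ are locally integrable and satisfy $D_ef\in L^2$. This is a closed Markov form, and its domain lies in $H^1_{\rm loc}$. Its self-adjoint generator is

$$\mathcal A_\kappa=\sum_e\partial_e\,\frac{w_iw_j}{(x_i-x_j)^2}\,\partial_e ,\qquad P_\tau=e^{\tau\mathcal A_\kappa}.$$

**Theorem.** *Let $g$ be a smooth, compactly supported probability density and $g_r=r^{-d}g(\cdot/r)$. The limits $p^\kappa_\tau=\lim_{r\to0}P_\tau g_r$ exist in $L^1$ and depend only on $G$. Moreover $p^0_\tau(x)=\tau^{-d/4}p^0_1(\tau^{-1/4}x)$. For initial states of width at most $\sqrt N$, the following hold as $N\to\infty$.*

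*(a) Algebraic regime. Suppose $\gamma t\ge N^\delta$ for some $\delta>0$ and $t/N^2\to0$. With $\ell=(2\gamma t)^{1/4}(J\bar n/U)^{1/2}$, we have $\rho(t)\Rightarrow p_1^0$ and*

$$C(t)=\big(\alpha_G+o(1)\big)\frac{\bar n}{\sqrt{\gamma t}},\qquad \alpha_G=\frac1{\sqrt8}\int|x|^2p^0_1 . \tag{2}$$

*If $\lambda_G$ is the largest eigenvalue of the graph Laplacian, then*

$$\frac{2B^3}{3\lambda_G^2\,d}\le\alpha_G^2\le\frac{Bd}{2}. \tag{3}$$

*(b) Crossover. With $\ell=\bar n$ and any fixed $\tau>0$, we have $\rho(\tau t_*)\Rightarrow p^1_\tau$ and*

$$C(\tau t_*)\to\frac JU\,\frac{d}{d\tau}\int|x|^2p^1_\tau .$$

*(c) Gap. Let $\Delta_N$ be the minimum of $-\operatorname{Re}\lambda$ over the eigenvalues $\lambda$ of $\mathcal L$ on traceless operators. The operator $-\mathcal A_1$ has discrete spectrum, and $t_*\Delta_N$ converges to its first nonzero eigenvalue $\mu_G$.*

## III. Two wells

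The double well illustrates the theorem in closed form. With $y=x_1-x_2$ we have $\mathcal A_0=4\,\partial_y\,y^{-2}\partial_y$. Differentiation shows that

$$p_\tau\propto\tau^{-1/4}\exp(-y^4/64\tau)$$

solves $\partial_\tau p=\mathcal A_0p$. It belongs to the domain of $\mathcal A_0$ because $y^{-2}\partial_yp$ is smooth and rapidly decreasing.

Since $P_\tau$ contracts $L^1$, any probability density can serve as $g$ when $\kappa=0$. The choice $g=p_1$ gives $P_\tau g_r=p_{\tau+r^4}$, so $p^0_\tau=p_\tau$. Using $|x|^2=y^2/2$, we obtain

$$\alpha_G=\sqrt2\,\frac{\Gamma(3/4)}{\Gamma(1/4)},\qquad \frac{C(t)}N\sim\frac{\Gamma(3/4)}{\sqrt2\,\Gamma(1/4)}\frac1{\sqrt{\gamma t}} .$$

This is the law proposed in Refs. [2,3]. Similarly, in the variable $u=n_1/N-1/2$,

$$\mathcal A_1=\frac1{16}\,\partial_u\Big(\frac1{4u^2}-1\Big)\partial_u ,$$

which is the diffusion operator of Ref. [3], with its time unit $16t_*$.

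Even here the result is outside ordinary perturbation theory. In regime (a), the ratio $J\bar n/U\ell$ of hopping to detuning diverges. The small parameter is instead $\epsilon=(2\gamma t)^{-1/2}$, the ratio of hopping energy to interaction energy.

## IV. Many wells

We now prove the theorem, in units where $\gamma=1$. For operators, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Hilbert–Schmidt product and norm, and $\|\cdot\|_1$ is the trace norm. The semigroup $e^{t\mathcal L}$ contracts both norms. The symbol $\lesssim$ hides constants independent of $N$. We fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

The map $\Lambda$ multiplies $\langle n+k|A|n\rangle$ by $|k|^2/2$. Hence

$$\|A^\perp\|^2\le\langle A,\Lambda A\rangle=-\operatorname{Re}\langle A,\mathcal LA\rangle .$$

Define $Q(A)^2=\langle A,\Lambda A\rangle+\|\mathcal LA\|^2$. Since $[H,A]=i(\mathcal L+\Lambda)A$, any operator $O$ that moves a bounded number of atoms satisfies

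$$|\langle O,[H,A]\rangle|\lesssim\|O\|\,Q(A). \tag{4}$$

### A. Slow eigenvalues

We first show that the slow modes do not oscillate. This is what will allow pointwise statements in time.

**Lemma 1.** *Every eigenvalue of $\mathcal L$ with real part above $-1/2$ is real. For each $\delta>0$, $m\ge1$ and $t\ge N^\delta$,*

$$\|\mathcal L^me^{t\mathcal L}A\|\lesssim t^{-m}\|A\|. \tag{5}$$

*Proof.* Let $(z-\mathcal L)A=F$, with $z=\sigma+i\omega$ and $\omega\ne0$. Pairing with $A$ gives

$$\sigma\|A\|^2+\langle A,\Lambda A\rangle\le\|A\|\|F\| .$$

In the Fock basis $H$ is real and symmetric, so $\langle A^{\mathsf T},\mathcal LA\rangle$ is real. Put $A_-=(A-A^{\mathsf T})/2$. Pairing with $A^{\mathsf T}$ and taking the imaginary part gives

$$|\omega|\big(\|A\|^2-2\|A_-\|^2\big)\le\|A\|\|F\| .$$

Now $A_-$ is off-diagonal, so $\|A_-\|^2\le\langle A,\Lambda A\rangle$. The two inequalities combine to

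$$(1+2\sigma)\|A\|\le(2+|\omega|^{-1})\|F\|. \tag{6}$$

This proves the first claim.

For the second, apply Cauchy's formula on the following contour. It consists of the arc $|z|=1/t$, $|\arg z|\le3\pi/4$, the two rays from its ends to $\sigma=-1/4$, vertical segments out to $|z|=2\|\mathcal L\|+1$, and the left arc of that circle.

By (6), and by the contraction bound $1/\sigma$ for $\sigma>0$, the resolvent is $O(1/|z|)$ on the small arc and the rays. These contribute $O(t^{-m})$. On the rest of the contour the resolvent is $O(1)$. As $\|\mathcal L\|\lesssim N^2$, that part contributes $O(N^{2m+2}e^{-t/4})$, which is also $O(t^{-m})$. ∎

### B. Continuum equation

The semigroup $P_\tau$ is irreducible. Indeed, multiplication by the indicator of an invariant set preserves the form domain, so the indicator lies in $H^1_{\rm loc}$ and is constant. An irreducible symmetric Markov semigroup maps nonzero nonnegative functions to strictly positive ones [12]. Therefore

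$$\|P_1w\|_{L^1}<\|w\|_{L^1}\quad\text{whenever }w\in L^1\cap L^2\text{ takes both signs}. \tag{7}$$

A process that changes $n$ by $k$ is resonant on the hyperplane $k\cdot x=0$. We need test functions that are insensitive to such processes. Let $\mathcal K$ be a finite set of nonzero integer vectors in $\mathbb X$ containing the bonds. Call $f\in C_c^\infty(\Omega)$ *flat* if, for some $\eta>0$ and every $k\in\mathcal K$, we have $\partial_kf=0$ where $|k\cdot x|\le\eta$.

**Lemma 2.** *Flat functions are dense in the domain of $\mathcal E_\kappa$, in the form norm.*

*Proof.* We first construct a smooth map $\Phi$ of $\mathbb X$ with three properties:

1. $\Phi(x)-x$ and $\Phi'(x)$ are bounded.
2. $\Phi'(x)k=0$ if $k\in\mathcal K$ and $|k\cdot x|\le1$.
3. The range of $\Phi'(x)-1$ lies in the span of those $k\in\mathcal K$ with $|k\cdot x|\le c$, for a constant $c$.

List the nonzero subspaces spanned by subsets of $\mathcal K$ as $E_1,\dots,E_q$, in order of non-increasing dimension. Let $\pi_m$ be the orthogonal projections onto them, and choose radii $R_1\gg\dots\gg R_q=1$. Put

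$$\Psi_m(x)=x-\psi(|\pi_mx|/R_m)\,\pi_mx,\qquad \Phi_m=\Psi_1\circ\dots\circ\Psi_m,\qquad\Phi=\Phi_q .$$

Properties 1 and 3 follow from the chain rule.

For property 2 we show by induction on $m$ that, for $a\le m$, $\Phi_m(x)=\Phi_m(x-\pi_ax)$ in the tube $|\pi_ax|\le R_a$. The case $a=m$ is immediate. For $a<m$ it suffices that $\Phi_m=\Phi_{m-1}$ in this tube, which is clear if $|\pi_mx|\ge2R_m$.

Otherwise let $E_b=E_a+E_m$, so that $b\le a$. By the choice of radii, both $x$ and $\Psi_m(x)$ lie in the tube of $E_b$. They differ by a vector of $E_b$, so $\Phi_{m-1}$ takes the same value on them. This completes the induction, and the case $E_a=\mathbb Rk$ gives property 2.

Write $\Phi^\eta(x)=\eta\,\Phi(x/\eta)$. A closed subspace of a Hilbert space is weakly closed. In each of the following three steps it is therefore enough to approximate in $L^2$ with bounded $\mathcal E_\kappa$.

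*Compact support.* By truncation we may assume $f$ bounded. For $\kappa=0$, multiply by $\psi(\eta|x|^2)$, whose $D_e$-derivatives are $O(\eta)$. For $\kappa=1$, multiply by

$$\chi=\psi\Big(\sum_j\log w_j\big/\log\eta\Big).$$

Then $|D_e\chi|^2\lesssim(w_iw_j\log^2\eta)^{-1}$, and all $w_j\gtrsim\eta^2$ on the support of $\chi$. Thus $\mathcal E_1(\chi)$ stays bounded as $\eta\to0$.

*Flatness for the bonds.* Build $\Phi$ from the bonds alone. Let $f_\eta=(f*\phi_\eta)\circ\Phi^\eta$, where $\phi_\eta$ is a mollifier of width $\eta$. Property 2 gives $\partial_ef_\eta=0$ for $|e\cdot x|\le\eta$.

By property 3, $(\Phi^\eta)'e-e$ is a bounded combination of bonds $e'$ with $|e'\cdot x|\lesssim\eta$. Consequently

$$|\partial_ef_\eta(x)|\lesssim(|e\cdot x|+\eta)\,\Big\langle\sum_{e'}|D_{e'}f|\Big\rangle_x ,$$

where $\langle\cdot\rangle_x$ is the average over a ball of radius $O(\eta)$ about $x$. Hence $\mathcal E_\kappa(f_\eta)\lesssim\mathcal E_\kappa(f)$, and $f_\eta\to f$ in $L^2$.

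*Flatness for $\mathcal K$.* Let $f$ be smooth and flat for the bonds, and build $\Phi$ from all of $\mathcal K$. Then $f\circ\Phi^\eta$ is flat and tends to $f$ uniformly. Its derivative $\partial_e$ is bounded and vanishes for $|e\cdot x|\le\eta$.

Consider the set where $|k\cdot x|\le c\eta$ for some $k\in\mathcal K$ not parallel to $e$. Within the compact support, it meets each plane $e\cdot x=y$ in measure $O(\eta)$. Its contribution to the form is thus $O\big(\eta\int_\eta^\infty y^{-2}dy\big)=O(1)$. Outside this set, $(\Phi^\eta)'e$ is parallel to $e$, and the contribution is bounded because $\partial_ef$ vanishes near $e\cdot x=0$. ∎

### C. Adiabatic elimination

We next turn flat functions into almost conserved observables.

The *$k$-symbol* of an operator $A$ is $\langle n+k|A|n\rangle$, regarded as a function of the midpoint $x=(n+k/2-\bar n)/\ell$. Call a sequence of operators *regular* if only a fixed finite set of $k$ occurs, and the symbols are smooth, supported in a fixed compact subset of $\Omega$, and bounded with all derivatives uniformly in $N$. A regular operator has operator norm $O(1)$ and Hilbert–Schmidt norm $O(\ell^{d/2})$.

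Put $\{A,A'\}=\ell[A,A']$. If $A$ and $A'$ have symbols $s_k$ and $s'_k$, then $AA'$ has the $k$-symbol

$$\sum_{k_1+k_2=k}s_{k_1}(x+k_2/2\ell)\,s'_{k_2}(x-k_1/2\ell).$$

By Taylor's formula, the bracket of two regular operators is regular.

Write

$$H=U\ell^2(h_0+\epsilon h_1),\qquad h_0=|x|^2/2,\qquad h_1=-K/\bar n .$$

The bracket $\{h_0,\cdot\}$ multiplies the $k$-symbol by exactly $k\cdot x$. The $\pm e$-symbols of $h_1$ converge smoothly to $-\sqrt{w_iw_j}$ on compact subsets of $\Omega$.

Let $\ell$ be admissible. Fix an integer $M\ge2+2/\delta$, so that $\ell\epsilon^{M+1}\lesssim\epsilon^3$. Let $\mathcal K$ contain all nonzero sums of at most $M$ vectors $\pm e$.

**Lemma 3.** *For each flat $f$ there is an operator $S=f+\epsilon S_1+\epsilon^2\tilde S$ such that $S_1$, $\tilde S$ and $\epsilon^{-3}[H,S]$ are regular. Only the $\pm e$-symbols of $S_1$ are nonzero, and they tend to $-D_ef$. There is also an operator $W$ such that $\epsilon^{-1}(W-f)$ and $\epsilon^{-2}\mathcal L^*W$ are regular. These regular operators are supported within $O(1/\ell)$ of $\operatorname{supp}\nabla f$.*

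*Proof.* Cut off $h_1$ outside a neighbourhood of $\operatorname{supp}f$, which makes it regular. Let $\partial_kf=0$ for $|k\cdot x|\le2\eta$. We choose $Y=\sum_{r=1}^M\epsilon^rY_r$ so that, as formal power series in $\epsilon$,

$$e^{\{Y,\cdot\}}(h_0+\epsilon h_1)=h_0+\sum_{r=1}^M\epsilon^rZ_r+O(\epsilon^{M+1}).$$

At order $r$ this reads $Z_r=F_r-\{h_0,Y_r\}$. Here $F_r$ is determined by the earlier orders. It is regular and involves only sums of at most $r$ vectors $\pm e$. We solve the equation symbol by symbol:

$$(Z_r)_k=\psi(2|k\cdot x|/\eta)\,(F_r)_k,\qquad (Y_r)_k=\frac{(F_r)_k-(Z_r)_k}{k\cdot x},$$

with $(Y_r)_0=0$. Both operators are regular.

For large $N$, flatness gives $[Z_r,f]=0$ exactly. Also $[h_0,f]=0$. Since $e^{\{Y,\cdot\}}$ preserves brackets, the coefficients $S_r$ of the series $e^{-\{Y,\cdot\}}f$ satisfy

$$\{h_0,S_r\}+\{h_1,S_{r-1}\}=0\qquad(1\le r\le M).$$

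For $S=\sum_{r=0}^M\epsilon^rS_r$ it follows that $[H,S]=U\ell\epsilon^{M+1}\{h_1,S_M\}$. The formula $S_1=-\{Y_1,f\}$ gives the stated symbols.

Every correction is a sum of nested brackets whose innermost bracket involves $f$. This gives the support property, and shows that cutting off $h_1$ changed nothing.

Finally, $\mathcal L^*S=-\epsilon S_1+O(\epsilon^2)$. Let $S'$ have the symbols $\epsilon(S_1)_k/(iU\ell\,k\cdot x)$. They are smooth because $(S_1)_k$ vanishes near $k\cdot x=0$. Then

$$\mathcal L^*S'=\epsilon S_1+O(\epsilon^2)+O(\epsilon/\ell).$$

Since $1/\ell\lesssim\epsilon$, we can take $W=S+S'$. ∎

The bounds are uniform in $\ell\le\bar n$ at fixed $\delta$, provided the numbers $1+\ell x_j/\bar n$ stay away from zero on $\operatorname{supp}f$.

The next lemma replaces the formal elimination of the off-diagonal elements. It concerns sequences of operators satisfying

$$\|A\|+T\|\mathcal LA\|\lesssim\ell^{-d/2}. \tag{8}$$

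For these, $Q(A)\lesssim\epsilon\ell^{-d/2}$.

**Lemma 4.** *Assume (8). If the diagonals of $A$ and $T\mathcal LA$ converge weakly in $L^2$ to $a$ and $g$, then $a$ is in the domain of $\mathcal A_\kappa$ and $\mathcal A_\kappa a=g$.*

*Proof.* For $k=\pm e$, the functions $a_k/\epsilon$ are bounded in $L^2$. Pass to a subsequence on which they converge weakly to $u_k$.

Let $O$ have the single $k$-symbol $\varphi\in C_c^\infty(\Omega)$, with $\varphi$ real. Dividing (4) by $U\ell\epsilon$ gives

$$\epsilon^{-1}\langle\{h_0,O\},A\rangle+\langle\{h_1,O\},A\rangle=O(1/\ell).$$

The operator $\{h_1,O\}$ is regular, so its pairing with $A^\perp$ is $O(\epsilon)$. Its diagonal symbol tends to $-\partial_k(\sqrt{w_iw_j}\,\varphi)$. Therefore

$$(k\cdot x)\,u_k+\sqrt{w_iw_j}\,\partial_ka=0$$

in distributions. So $a$ is in the form domain, and $u_{\pm e}=-D_ea$.

Now take a real flat $f$ and the operator $S$ of Lemma 3. The pairing $T\langle S,\mathcal LA\rangle$ tends to $\int fg$. On the other hand, $\Lambda f=0$, $\Lambda S_1=S_1$, and $\Lambda\tilde S$ is off-diagonal. With $T=1/2\epsilon^2$ this gives

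$$T\langle S,\mathcal LA\rangle=-\frac1{2\epsilon}\langle S_1,A\rangle+O(\epsilon)\;\longrightarrow\;-\sum_e\int D_ef\,D_ea .$$

Lemma 2 extends the resulting identity to every $f$ in the form domain. ∎

### D. Spreading in configuration space

The initial state may be pure, so it need not satisfy (8). We show that the evolved state does. Two smoothing estimates are needed, one away from the boundary of Fock space and one global.

Let $\nabla_e$ be the lattice difference along $e$. Let $\Pi_r$ be the spectral projection of $\mathsf L=\sum_e\nabla_e^*\nabla_e$, on the infinite lattice, onto $[0,r^{-2}]$. Norms of lattice functions are taken with counting measure.

**Lemma 5.** *(i) Let $1\le R\lesssim N$. Let $\chi(n)\in[0,1]$ have differences $O(1/R)$ and be supported where $|n-\bar n|\le R$ and all $n_j\gtrsim\bar n$. For $v(n)=\langle n|A|n\rangle$ and every $r>0$,*

$$\|(1-\Pi_r)\chi v\|\lesssim\Big(1+\frac{rR}{\bar n}\Big)Q(A)+\frac rR\|A\|,\qquad \|\Pi_r\chi v\|\lesssim r^{-d/2}\|\chi v\|_1 .$$

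*(ii) There is $\nu\ge d/2$ such that, for each $A$ and $0<s\le1$, some $\bar A$ with $\|\bar A\|_1\le\|A\|_1$ satisfies*

$$\|A-\bar A\|\lesssim s\Big(\|[K,A]\|+\sum_j\|[n_j,A]\|\Big)\lesssim sNQ(A),\qquad \|\bar A\|_{\rm op}\lesssim s^{-2\nu}N^{-d}\|A\|_1 .$$

*Proof.* (i) Given a lattice function $g$, let $O$ have only the matrix elements

$$\langle n+e|O|n\rangle=\frac{\chi(n)g(n)}{\langle n+e|K|n\rangle}.$$

Near the support of $\chi$, the hopping elements are of order $\bar n$ and change by $O(1)$ under a unit shift. Thus

$$\|O\|\lesssim\|g\|/\bar n,\qquad \|[K,O]\|\lesssim\|\nabla g\|+\|g\|/R .$$

Pair $O$ with the identity

$$J[K,v]=[V,A]-[H,A]-J[K,A^\perp].$$

The left side gives $-J\langle\chi g,\nabla_ev\rangle$. On the right we use $|\nabla_eV|\lesssim R$ in the first term, (4) in the second, and the bound on $[K,O]$ in the third. Moving $\chi$ inside the difference, we obtain

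$$|\langle g,\nabla_e(\chi v)\rangle|\lesssim\Big(\|\nabla g\|+\frac R{\bar n}\|g\|\Big)Q(A)+\frac{\|g\|\|A\|}R .$$

Put $u=(1-\Pi_r)\chi v$ and choose $g=\nabla_e\mathsf L^{-1}u$. Then $\|g\|\le r\|u\|$ and $\|\nabla g\|\le\|u\|$. Summing over $e$ gives the first estimate. The second follows by Fourier transformation, because the bonds generate the lattice.

(ii) Since $G$ is connected, the one-particle operators corresponding to $iK$ and the $in_j$ generate the Lie algebra of $U(L)$. We use the following consequence of the ball-box theorem [13]: the set of group elements reached from the identity by paths of length at most $s\le1$, tangent to such a generating family, has Haar measure $\gtrsim s^{2\nu}$ for some $\nu$.

Let $\bar A$ be the average of the conjugates of $A$ over this set. Integrating along the paths gives the first inequality. The bound by $sNQ(A)$ follows from

$$J[K,A]=[V,A]-i(\mathcal L+\Lambda)A,$$

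because $|V(n)-V(n')|\lesssim N|n-n'|$ and $\Lambda\lesssim N^2$.

The $N$-boson representation is irreducible and has dimension of order $N^d$. For $A\ge0$, we enlarge the average to the whole group and apply Schur's lemma. This gives the operator norm bound. A general $A$ is a combination of four positive operators. ∎

**Compactness.** Under (8), take $R$ of order $\ell$ and $r=s\ell$ in part (i). Up to an $L^2$ error $O(\epsilon+s)$, the localized diagonal has difference quotients $O(1/s)$ in $L^2$. By the Kolmogorov–Riesz criterion, the diagonals are precompact in $L^2_{\rm loc}(\Omega)$.

For $\kappa=1$, part (ii) shows in addition that they are bounded by $O(s^{-2\nu})$, up to an $L^2$ error $O(s)$. No $L^2$ mass can then accumulate at the boundary, so they are precompact in $L^2(\Omega)$.

**Lemma 6.** *Let $\ell$ be admissible and let $\rho(0)$ have width at most $\ell$. Then $\rho(T\tau)$ has width at most $\ell$, uniformly for bounded $\tau$. For each $m\ge0$,*

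$$\|\partial_\tau^m\rho(T\tau)\|\lesssim\ell^{-d/2},$$

*uniformly on compact subsets of $\tau>0$.*

*Proof.* *Moments.* Choose a flat $f$ with values in $[0,1]$, equal to $1$ for $|x|\le1/4$ and to $0$ for $|x|\ge1/2$. Composing a suitable bump function with $\Phi^\eta$ gives such a function.

Apply Lemma 3 at a scale $R\in[\ell,\bar n]$, whose small parameter is $\epsilon(\ell/R)^2$. Let $F_t(R)$ be the probability that $|n-\bar n|\ge R$, and put $F=\sup_{t\le\tau_0T}F_t$. Integrating the equation of motion of $\operatorname{tr}(1-W)\rho$, and using the support property, gives

$$F(R/2)\le F_0(R/8)+c\,(\ell/R)^2F(R/8).$$

Each iteration gains two powers of $\ell/R$. Hence $F(R)\lesssim(\ell/R)^m$ for every $m$ and $R\le\bar n/2$. This extends to all $R$, because $|n-\bar n|\le N$.

*Purity.* We claim that a state of width at most $\ell$ satisfies, for $0<s\le1$,

$$\|\rho\|\lesssim(s\sqrt T+\log N)\,Q(\rho)+s\|\rho\|+s^{-\nu}\ell^{-d/2}. \tag{9}$$

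The off-diagonal part is at most $Q(\rho)$. For the diagonal, cover the region $|n-\bar n|\le\bar n/8$ by smooth cutoffs on the $O(\log N)$ dyadic shells $|x|\sim2^j$, the first of which is a ball. On shell $j$ use Lemma 5(i) with $R=2^{j+1}\ell$ and $r=s\ell4^{-j}$. Since $\ell^2/\bar n$ is of order $\sqrt T$, this shell contributes at most a constant times

$$(1+s2^{-j}\sqrt T)\,Q(\rho)+s8^{-j}\|\rho\|+(s\ell)^{-d/2}\,2^{jd-jm}.$$

These terms sum to the right side of (9) when $m>d$.

For the remaining region take a cutoff $\chi$, with differences $O(1/N)$, equal to $1$ for $|n-\bar n|\ge\bar n/8$ and to $0$ for $|n-\bar n|\le\bar n/16$. If $\ell>\bar n/4$, omit the shells and take $\chi=1$. We have $\|[K,\chi]\|_{\rm op}\lesssim1$ and $\|\chi\rho\chi\|_1\lesssim(\ell/\bar n)^m$.

Apply Lemma 5(ii) to $A=\chi\rho\chi$ with parameter $s(\ell/\bar n)^2$, and use $\|\bar A\|^2\le\|\bar A\|_{\rm op}\|\bar A\|_1$. For $m\ge2\nu$, this bounds $\|\chi\rho\chi\|$ by the right side of (9), and the claim follows.

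Now let $\sqrt T\le t\le T$. By (5), $Q(\rho(t))\lesssim t^{-1/2}\|\rho(t/2)\|$. Insert $s=\theta\sqrt{t/T}$ in (9). Given any $q$, we can fix $\theta$ so small that, for large $N$,

$$\|\rho(t)\|\le2^{-q}\|\rho(t/2)\|+c_q\,(T/t)^{\nu/2}\ell^{-d/2}.$$

Take $q>\max(\nu/2,\,2d/\delta)$. Iterate from $t=T\tau$ down to $t\approx\sqrt T$, where $\|\rho\|\le1$. The series converges, and the remainder is $O(T^{-q/2})=O(N^{-d})$.

This proves the case $m=0$ for $\tau\le1$, and monotonicity of the norm covers $\tau>1$. The derivatives follow from (5). ∎

### E. Onset of the algebraic regime

**Limit points.** Assume the hypotheses of Lemma 6, with $\kappa\in\{0,1\}$. By that lemma, along a subsequence the diagonals of $\rho(T\tau)$ and of its $\tau$-derivative converge weakly for all $\tau>0$. The limit $p_\tau$ is continuously differentiable in $L^2$. Lemma 4 gives $\partial_\tau p=\mathcal A_\kappa p$, so $p_{\tau+\sigma}=P_\sigma p_\tau$.

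In fact $\rho(T\tau)\Rightarrow p_\tau$. The moment bound and the $L^2$ bound make the probability outside a large compact subset of $\Omega$ uniformly small. Inside that set, the diagonal converges strongly by compactness.

Let $\chi$ be the projection onto that set. Then

$$\|\rho-\chi\rho\chi\|_1\le2\sqrt{\operatorname{tr}(1-\chi)\rho},\qquad \|\chi\rho^\perp\chi\|_1\lesssim\ell^{d/2}\|\rho^\perp\|\lesssim\epsilon ,$$

which controls the off-diagonal part.

**Loss of memory.** Let $\rho(0)$ and $\rho'(0)$ have width at most $\ell_0$, where $\ell_0$ is admissible and $\ell_0/\ell\to0$. We claim that

$$\|\rho(T\tau)-\rho'(T\tau)\|_1\to0. \tag{10}$$

The distance is non-increasing in time and at most $2$. Let $T_0$ be the time scale of $\ell_0$. The number of doublings between $T_0$ and $\sqrt{T_0T}$ diverges. So this range contains a time $T_1$ such that the distance drops by $o(1)$ between $T_1$ and $2T_1$.

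The length associated with $T_1$ is admissible and has $\kappa=0$. At this scale, any limit point $w=p_1-p_1'$ satisfies $\int w=0$ and $\|P_1w\|_{L^1}=\|w\|_{L^1}$. By (7), $w=0$. The distance therefore tends to zero already at $T_1\ll T$, which proves (10).

**Identification of the limit.** Let $\rho^r(0)$ be the diagonal state with weights proportional to $g_r(x)$, for a fixed small $r$. Any limit point of its evolution satisfies $\|p_\tau\|_{L^2}\le\|g_r\|_{L^2}$. For flat $f$, the operator $W$ of Lemma 3 gives

$$\int fp_\tau=\int fg_r+O(\tau).$$

Thus $p_\tau\to g_r$ weakly as $\tau\to0$, and hence $\rho^r(T\tau)\Rightarrow P_\tau g_r$.

If $\rho(0)$ has width at most $\sqrt N$, then

$$\lim_{r\to0}\limsup_{N\to\infty}\|\rho(T\tau)-\rho^r(T\tau)\|_1=0 .$$

Otherwise, letting $r$ tend to zero slowly along a subsequence would contradict (10) with $\ell_0=r\ell$.

It follows that $P_\tau g_r$ is Cauchy in $L^1$ and that $\rho(T\tau)\Rightarrow p^\kappa_\tau$. Because $p^\kappa_\tau$ is the limit of $\rho(T\tau)$, it does not depend on $g$. By its definition, it does not depend on $J$, $U$, $\gamma$ or the initial state. Self-similarity for $\kappa=0$ follows from the homogeneity of $\mathcal E_0$.

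**The coherence.** Let $h=h_0+\epsilon h_1$ and $E(\tau)=\operatorname{tr}h\rho(T\tau)$. The moment bounds and the convergence just proved give

$$E(\tau)\to\frac12\int|x|^2p^\kappa_\tau .$$

We must justify differentiating this limit. Split $h=\sum_jh^{(j)}$ according to the dyadic shell that contains the midpoint of each matrix element, and put $E_j=\operatorname{tr}h^{(j)}\rho$. We have $\|h^{(j)}\|_{\rm op}\lesssim4^j$ and $\|h^{(j)}\|\lesssim4^j(2^j\ell)^{d/2}$. On a compact interval of $\tau>0$, Lemma 6 therefore gives, for every $m$,

$$|E_j|\lesssim2^{-jm},\qquad |E_j'''|\lesssim2^{j(2+d/2)} .$$

The interpolation inequality

$$\sup|E_j''|\lesssim\sup|E_j|^{1/3}\sup|E_j'''|^{2/3}+\sup|E_j|$$

shows that $E''$ is uniformly bounded. Hence $E'$ converges to the derivative of the limit. The energy balance (1) reads $C=2\epsilon\bar nE'$, so

$$\frac{C(T\tau)}{\epsilon\bar n}\to\frac d{d\tau}\int|x|^2p^\kappa_\tau .$$

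For $\ell=\bar n$ we have $\epsilon\bar n=J/U$, and this is part (b). In part (a) we have $T=t$, $\epsilon=(2t)^{-1/2}$ and $\kappa=0$. The second moment is then proportional to $\sqrt\tau$, and setting $\tau=1$ gives (2).

### F. The final exponential decay

Take $\ell=\bar n$, and measure operators in the norm $\ell^{d/2}\|\cdot\|$. Suppose that $z_N\to z$ and that $(z_N-T\mathcal L)A\to0$ for operators $A$ of norm one. By compactness and Lemma 4, a subsequence converges to a normalized eigenfunction of $\mathcal A_1$ with eigenvalue $z$.

Consequently, on compact subsets of the resolvent set of $\mathcal A_1$, the resolvents of $T\mathcal L$ are uniformly bounded for large $N$. Applied to the discretization of $g\in L^2$, they converge to $(z-\mathcal A_1)^{-1}g$, again by compactness and Lemma 4.

Given a bounded sequence $g_j$, choose $N_j\to\infty$ so that the discrete solution at $z=1$ is within $1/j$ of $(1-\mathcal A_1)^{-1}g_j$. These discrete solutions have a convergent subsequence. Thus $\mathcal A_1$ has compact resolvent. Its kernel consists of the constants, so $\mu_G>0$.

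Integrating the resolvents around a small circle centred at $-\mu_G$ shows that $T\mathcal L$ has an eigenvalue inside it for large $N$. This gives $\limsup T\Delta_N\le\mu_G$.

Conversely, consider eigenvalues of $T\mathcal L$ on traceless operators whose real parts stay bounded. By Lemma 1 they are real for large $N$. Their limit points are eigenvalues of $\mathcal A_1$ with eigenfunctions of mean zero, and are therefore at most $-\mu_G$. This proves part (c).

### G. Size of the amplitude

It remains to prove (3). Write $p=p^0_\tau$ and $I_e=\int|D_ep|^2/p$. Let $\Xi(s)=\int_0^s\log(1+u/\eta)\,du$. Computing $\frac d{d\tau}\int\Xi(p)$ from the diffusion equation, and again from self-similarity, gives

$$\sum_e\int\frac{|D_ep|^2}{p+\eta}=\frac d{4\tau}\int\big(p\,\Xi'(p)-\Xi(p)\big)\le\frac d{4\tau}.$$

Letting $\eta\to0$, we obtain $\sum_eI_e\le d/4\tau$.

For the upper bound, note that $D_e|x|^2=2$. Test the equation against compactly supported truncations $\phi(|x|^2)$ with $|\phi'|\le1$. The time derivative of their expectation is at most

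$$2\sum_e\sqrt{I_e}\le\sqrt{Bd/\tau}.$$

Integration from $\tau=0$ gives $\int|x|^2p_1^0\le2\sqrt{Bd}$.

For the lower bound, set $\tau=1$. Let $q_e$ be the density of $e\cdot x$, and let $\sigma_e^2$ be its second moment. Since $\partial_e(e\cdot x)=2$,

$$4\sup q_e\le\int|\partial_ep|\le\sigma_e\sqrt{I_e}.$$

Any probability density satisfies $\sup q_e\ge1/(\sqrt{12}\,\sigma_e)$, so $I_e\ge4/(3\sigma_e^4)$. Also $\sum_e\sigma_e^2\le\lambda_G\int|x|^2p=\sqrt8\,\lambda_G\alpha_G$. Jensen's inequality now gives

$$\frac d4\ge\frac43\,\frac{B^3}{8\lambda_G^2\alpha_G^2},$$

which completes the proof of the theorem. ∎

## V. Conclusions

We have derived the large-$N$ dynamics of dephased interacting bosons on any finite connected graph. For times from any positive power of $N$ up to $o(N^2)$, the state takes a self-similar form that depends only on the graph. The coherence then equals $\alpha_G\bar n/\sqrt{\gamma t}$ to leading order, whatever the values of $J$ and $U$. At times of order $N^2$, a diffusion on the simplex describes the crossover and determines the Liouvillian gap. Higher-order tunnelling resonances do not contribute to either limit.

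For a graph with constant coordination number $z$, the bounds (3) have a simple form. In the algebraic regime, the bond average of $\operatorname{Re}\langle b_i^\dagger b_j\rangle/\bar n$ is asymptotic to $\beta_G/\sqrt{z\gamma t}$, with $1/(4\sqrt3)\le\beta_G\le1/2$ for every number of wells.

The theorem takes $N\to\infty$ on a fixed graph and gives no convergence rate. It does not cover the first few dephasing times or the low fillings used in Refs. [5,6]. We have a closed form for $\alpha_G$ only for two wells. Whether its value on large lattices agrees with the product ansatz of Ref. [4] remains open.
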